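# A short proof of the arithmetic rank theorem for determinantal nullcones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffries, Pandey, Singh and Walther computed the arithmetic rank of the nullcone ideals of the symplectic, general linear and orthogonal groups. They also identified the top local cohomology modules in characteristic zero. We give a short proof of both statements that treats the three groups together. It rests on one geometric fact: for large enough matrices, the quotient map is a principal bundle outside codimension two.

## 1. Introduction

Let $K$ be a field and let $m,n,t$ be positive integers. Let $Q$ be one of the following products, where $Y$ and $Z$ are matrices of indeterminates:

- **(a)** $Q=Y^{\mathsf T}\Omega Y$, where $Y$ is $2t\times n$ and $\Omega$ is the matrix of the standard symplectic form;
- **(b)** $Q=YZ$, where $Y$ is $m\times t$ and $Z$ is $t\times n$;
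- **(c)** $Q=Y^{\mathsf T}Y$, where $Y$ is $t\times n$.

Let $S$ be the standard graded polynomial ring over $K$ in these indeterminates, with homogeneous maximal ideal $\mathfrak m$. The entries of $Q$ generate a subalgebra $R=K[Q]$ and an ideal $I=\mathfrak m_RS$, the *nullcone ideal*. The *arithmetic rank* $\operatorname{ara}I$ is the least number of elements that generate $I$ up to radical.

**Theorem 1.** *In case (c), assume $\operatorname{char}K\ne2$.*

1. *We have $\operatorname{ara}I=\dim R$.*
2. *Suppose $\operatorname{char}K=0$. Assume $2t+1\le n$ in case (a), $t<\min\{m,n\}$ in case (b), and $t\le n$ in case (c). Then there is a degree-preserving isomorphism of $S$-modules*
$$H^{\dim R}_I(S)\cong H^{\dim S}_{\mathfrak m}(S).$$

This contains the main theorem of Jeffries, Pandey, Singh and Walther [JPSW, Theorem 1.2]. Their statement excludes characteristic two in all three cases. In part 2 it also assumes $t>1$ in (b) and $t\ge3$ in (c). We do not address their separate results on local cohomology over $\mathbb Z$.

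### Previous work

The bound $\operatorname{ara}I\le\dim R$ is immediate. In characteristic zero, equality follows from the splitting of $R\subseteq S$. That argument fails in positive characteristic, where one turns to étale cohomology, as Bruns and Schwänzl [BS] and Barile [Ba] did for determinantal ideals. The analogue of part 2 for maximal minors is due to Witt [W].

To our knowledge, the only previous proof of the theorem is the one in [JPSW]. It stratifies the space of matrices by the rank of $Q$ and computes the lowest compactly supported cohomology of every stratum, by induction through towers of fibre bundles. This is done for each of the three groups, in both étale and singular cohomology (Sections 6–9 and the appendix there). Part 2 further uses a localization computation for each group, holonomic $D$-modules, and a comparison of Bass numbers with Betti numbers. The later extension to other classical actions in [BMS] builds on these computations.

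### What is new

We replace these computations by the following criterion. A *principal $G$-bundle* is an invariant morphism $E\to T$ that becomes equivariantly isomorphic to $G\times T'\to T'$ over some étale cover $T'\to T$. A *cone* is the zero set of a proper homogeneous ideal.

**Theorem 2.** *Let $K$ be algebraically closed, and let a connected reductive group $G$ act linearly on a finite-dimensional vector space $V$. Put*
$$S=K[V],\qquad A=S^G,\qquad X=\operatorname{Spec}A,\qquad d=\dim X.$$
*Let $\mathfrak m\subset S$ and $\mathfrak n\subset A$ be the homogeneous maximal ideals. Suppose that $\pi\colon V\to X$ is a principal $G$-bundle over the complement of a cone $\Delta\subset X$ with $\dim\Delta\le d-2$.*

1. *Then $\operatorname{ara}(\mathfrak nS)\ge d$.*
2. *If $\operatorname{char}K=0$ and $\pi^{-1}(\Delta)$ contains no hypersurface, then $H^d_{\mathfrak nS}(S)\cong H^{\dim S}_{\mathfrak m}(S)$ as graded $S$-modules.*

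The main new step is the proof of part 1. We cut $X$ by $d-2$ equations so that only its vertex remains in $\Delta$. Only the fibre over the vertex and a principal bundle are then left, and one exact sequence relates them. The intermediate rank strata never appear.

The proof of part 2 is algebraic and independent of part 1. It adapts familiar codimension-two arguments for canonical modules and modules of covariants [Kn, Br, H, ŠV]. We prove the form we need.

Sections 2 and 3 prove Theorem 2, and Section 4 deduces Theorem 1. No result of [JPSW], [BMS], [BS] or [Ba] is used.

## 2. The number of equations

In this section $K$ is algebraically closed, and varieties may be reducible. Fix a prime $\ell\ne\operatorname{char}K$. Write $H^i_c$ for compactly supported étale cohomology with coefficients in $\mathbb F_\ell$.

Besides base change, the Leray spectral sequence and the Künneth formula, we use two standard facts [M, III.1.30, VI.7.2, VI.11.1].

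- For $C$ closed in $T$, there is a long exact sequence
$$\cdots\to H^i_c(T)\to H^i_c(C)\to H^{i+1}_c(T\setminus C)\to H^{i+1}_c(T)\to\cdots.\tag{1}$$
- If $U$ is smooth and affine of pure dimension $M$, then $H^i_c(U)=0$ for $i<M$. This is Artin vanishing combined with Poincaré duality.

The following two lemmas are also standard.

**Lemma 3.** *Let $U$ be smooth and affine of pure dimension $M$, and let $C\subseteq U$ be the zero set of $k$ regular functions. Then $H^i_c(C)=0$ for $i<M-k$.*

*Proof.* The case $k=0$ was just quoted. For $k>0$, let $f_1,\dots,f_k$ be the functions and let $T$ be the zero set of the first $k-1$. Then $T\setminus C$ is the zero set of $k-1$ functions on the smooth affine variety $U_{f_k}$. By induction, $H^i_c(T)$ and $H^{i+1}_c(T\setminus C)$ vanish for $i<M-k$. Apply (1). ∎

**Lemma 4.** *Let $F$ be a connected linear algebraic group, and let $g$ be the least integer with $H^g_c(F)\neq0$.*

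1. *Let $p\colon E\to T$ be a principal $F$-bundle. Then $H^j_c(E)=0$ for $j<g$. If $i\in\{0,1\}$ and $H^i_c(T)\ne0$, then $H^{g+i}_c(E)\ne0$.*
2. *If $F$ is reductive, then $g=\dim F$.*

*Proof.* (1) By base change, the sheaves $R^jp_!\mathbb F_\ell$ are locally constant with stalk $H^j_c(F)$. They become constant on $E$, since $E\times_TE\cong F\times E$. The map $p$ is open and surjective with geometrically connected fibres, so it is surjective on the fundamental group of each component. Hence the sheaves are constant on $T$, and the Leray spectral sequence reads
$$E_2^{i,j}=H^i_c(T)\otimes H^j_c(F)\ \Longrightarrow\ H^{i+j}_c(E).$$
Its terms vanish when $i<0$ or $j<g$. So no nonzero differential enters or leaves the positions $(0,g)$ and $(1,g)$, and both claims follow.

(2) A Borel subgroup $B\subseteq F$ is isomorphic as a variety to $\mathbb G_m^a\times\mathbb A^b$, where $\dim F=a+2b$. The lowest nonzero $H^j_c$ is in degree $1$ for $\mathbb G_m$ and in degree $2$ for $\mathbb A^1$. By Künneth, it is in degree $a+2b$ for $B$. Since $F/B$ is projective, $H^0_c(F/B)\ne0$. Apply part 1 to the principal $B$-bundle $F\to F/B$. ∎

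**Proof of Theorem 2(1).** Put $g=\dim G$, so that $\dim V=d+g$. Let $o\in X$ be the vertex, and let $N=\pi^{-1}(o)$ be the zero set of $\mathfrak nS$.

Since $\dim\Delta\le d-2$, there are $d-2$ homogeneous elements of $\mathfrak n$ whose zero set $\Sigma\subseteq X$ meets $\Delta$ only in $o$. Indeed, lift a homogeneous system of parameters of $K[\Delta]$ and pad it with zeros.

The cone $\Sigma$ is connected and affine of dimension at least two, so $H^0_c(\Sigma)=0$. By (1), $H^0_c(\{o\})=\mathbb F_\ell$ injects into $H^1_c(\Sigma\setminus\{o\})$, which is therefore nonzero.

Put $W=\pi^{-1}(\Sigma)$. Then $W\setminus N\to\Sigma\setminus\{o\}$ is a principal $G$-bundle, so Lemma 4 gives
$$H^{g+1}_c(W\setminus N)\ne0.$$
On the other hand, $W$ is the zero set of $d-2$ functions on $V\cong\mathbb A^{d+g}$, so Lemma 3 gives $H^{g+1}_c(W)=0$. The exact sequence
$$H^g_c(N)\longrightarrow H^{g+1}_c(W\setminus N)\longrightarrow H^{g+1}_c(W)$$
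now shows that $H^g_c(N)\neq0$.

If $N$ is the zero set of $k$ polynomials, Lemma 3 forces $g\ge(d+g)-k$. That is, $k\ge d$. ∎

## 3. The top local cohomology module

We keep the notation of Theorem 2 and assume $\operatorname{char}K=0$. We use the following classical facts.

- The ring $A$ is a finitely generated normal domain, and the Reynolds operator $\rho\colon S\to A$ is $A$-linear.
- In the isotypic decomposition $S=\bigoplus_\lambda S_\lambda$, each $S_\lambda$ is a finitely generated graded $A$-module.
- Let $(-)^\vee$ denote the graded $K$-dual. The graded canonical module $\omega=H^d_{\mathfrak n}(A)^\vee$ is a finitely generated reflexive $A$-module of rank one. Up to shift it is $\operatorname{Hom}_P(A,P)$, for a graded Noether normalization $P\subseteq A$; see [GW].

**Proof of Theorem 2(2).** Put $H=H^d_{\mathfrak nS}(S)$, $X^\circ=X\setminus\Delta$ and $V^\circ=\pi^{-1}(X^\circ)$. The Čech complex on a homogeneous system of parameters of $A$ gives $H=S\otimes_AH^d_{\mathfrak n}(A)$. By adjunction,
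$$H^\vee={}^*\!\operatorname{Hom}_A(S,\omega),$$
where ${}^*\!\operatorname{Hom}$ denotes the span of the homogeneous maps. We show that this $S$-module is free of rank one, and then determine the grading.

*Step 1: the Reynolds pairing.* Consider the degree-preserving $S$-linear map
$$\beta\colon S\otimes_A\omega\to H^\vee,\qquad \beta(s\otimes w)(s')=\rho(ss')\,w.$$
By Schur's lemma, $\rho(S_\mu S_\lambda)=0$ unless $\mu$ is the dual $\lambda^*$ of $\lambda$. So $\beta$ is the direct sum of maps
$$\beta_\lambda\colon S_{\lambda^*}\otimes_A\omega\to\operatorname{Hom}_A(S_\lambda,\omega).$$

We claim that each $\beta_\lambda$ is an isomorphism over $X^\circ$. This can be checked after étale base changes $A\to A'$ that trivialize the bundle, so that $S\otimes_AA'\cong K[G]\otimes_KA'$. It then suffices to show that the Reynolds pairing $(s,s')\mapsto\rho(ss')$ on $K[G]$ is perfect between the finite-dimensional spaces $K[G]_{\lambda^*}$ and $K[G]_\lambda$. The kernel of this pairing on $K[G]$ is a translation-stable ideal that does not contain $1$. Such an ideal is zero, which proves the claim.

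*Step 2: taking sections over $X^\circ$.* Each $\operatorname{Hom}_A(S_\lambda,\omega)$ is reflexive. Since $A$ is normal and $\operatorname{codim}\Delta\ge2$, it equals its module of sections over $X^\circ$. Thus $\beta$ induces an isomorphism
$$L:=\Gamma(V^\circ,\pi^*\widetilde\omega)\ \xrightarrow{\ \sim\ }\ \bigoplus_\lambda\operatorname{Hom}_A(S_\lambda,\omega).\tag{2}$$
Because $\Delta$ is a cone, $L$ is graded and (2) preserves degrees.

The variety $X^\circ$ is smooth, since $V^\circ$ is smooth and is a principal bundle over it. So $\widetilde\omega$ is a line bundle on $X^\circ$. The complement of $V^\circ$ in the affine space $V$ has codimension at least two, so $\operatorname{Pic}V^\circ=0$ and $\mathcal O(V^\circ)=S$. Hence the graded $S$-module $L$ is free of rank one, say $L\cong S(a)$.

In particular, each $L_j$ is finite-dimensional. By (2), the product
$$(H^\vee)_j=\prod_\lambda\operatorname{Hom}_A(S_\lambda,\omega)_j$$
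has only finitely many nonzero factors. So the right side of (2) is all of $H^\vee$. Moreover, (2) is $S$-linear because $\beta$ is. Therefore $H^\vee\cong S(a)$.

*Step 3: the grading.* Write $S=K[x_1,\dots,x_M]$. Since $H^M_{\mathfrak m}(S)^\vee\cong S(-M)$, Step 2 shows that $H$ is a shift of $H^M_{\mathfrak m}(S)$. It remains to see that the socle of $H$ lies in degree $-M$. We use the Euler operator, as in [MZ].

The derivatives $\partial_i$ act on the Čech complex and hence on $H$, where the Leibniz rule and Euler's identity still hold. Let $\eta\ne0$ be a socle element of degree $j$. Since $x_i\eta=0$ for all $i$,
$$j\eta=\sum_ix_i\partial_i\eta=\sum_i\bigl(\partial_i(x_i\eta)-\eta\bigr)=-M\eta.$$
Thus $j=-M$. ∎

## 4. The classical groups

To recognize a principal bundle, it is enough to write down an equivariant frame.

**Lemma 5.** *Let $K$ be algebraically closed, $G\subseteq\mathrm{GL}_e$ a closed reductive subgroup, and $U$ an affine $G$-variety. Suppose there is a morphism $\varphi\colon U\to\mathrm{GL}_e$ with $\varphi(\gamma u)=\gamma\varphi(u)$ for all $\gamma\in G$. Then $U\to U_0:=\operatorname{Spec}K[U]^G$ is a principal $G$-bundle.*

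*Proof.* The coset space $T=G\backslash\mathrm{GL}_e$ is affine because $G$ is reductive [R]. The quotient map $q\colon\mathrm{GL}_e\to T$ is smooth and surjective, so some affine étale cover $T'\to T$ lifts to a map $s\colon T'\to\mathrm{GL}_e$.

The invariant map $q\varphi\colon U\to T$ factors through $U_0$. Put $U'=U\times_TT'$ and $U_0'=U_0\times_TT'$. The formula $\psi(u,z)=\varphi(u)s(z)^{-1}$ defines an equivariant map $\psi\colon U'\to G$. Hence $U'\cong G\times\psi^{-1}(1)$ equivariantly. Invariants commute with flat base change, so $\psi^{-1}(1)$ maps isomorphically to $U'_0$. Thus $U\to U_0$ is trivial over the étale cover $U_0'$. ∎

**Proof of Theorem 1.** Put $d=\dim R$. A homogeneous system of parameters of $R$ generates $I$ up to radical, so $\operatorname{ara}I\le d$.

*Reductions.* We may assume that $K$ is algebraically closed. For part 1, extending the field preserves $d$ and cannot increase the arithmetic rank. Part 2 says that $H^d_I(S)^\vee\cong S(-M)$, where $M=\dim S$. If this holds over $\overline K$, then the graded pieces of $H^d_I(S)^\vee$ are finite-dimensional and the piece of degree $M$ is a line. A generator of that line defines a map $S(-M)\to H^d_I(S)^\vee$. This map is bijective over $\overline K$, hence over $K$.

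In case (c) with $t=1$, we have $I=\mathfrak m^2$ and $d=\dim S$, so both parts are trivial. We exclude this case. In (b) we may assume $m\le n$, by transposing. In (a) and (c) we put $m=n$.

*Setup.* Let $V=\operatorname{Spec}S$, and define $G$ and $r$ by the table. Its last row gives the usual dimension $\delta(k)$ of the variety of $m\times n$ matrices of the indicated type and of rank at most $k$, for $k\le m$.

| | (a) | (b) | (c) |
|---|---|---|---|
| $G$ | $\mathrm{Sp}_{2t}$ | $\mathrm{GL}_t$ | $\mathrm{SO}_t$ |
| action of $\gamma\in G$ | $\gamma Y$ | $(Y\gamma^{-1},\gamma Z)$ | $\gamma Y$ |
| $r$ | $2t$ | $t$ | $t-1$ |
| type of $Q$ | alternating | arbitrary | symmetric |
| $\delta(k)$ | $kn-\binom{k+1}2$, for $k$ even | $k(m+n-k)$ | $kn-\binom k2$ |

The variety $\operatorname{Spec}R$ consists of the matrices of that type of rank at most $2t$, $t$ and $t$, respectively.

By the first fundamental theorem of invariant theory [DP, §§3, 5, 6], $R$ is the ring of invariants of $\mathrm{Sp}_{2t}$, $\mathrm{GL}_t$ or $\mathrm O_t$, respectively. So $A=S^G$ equals $R$ in (a) and (b), and is finite over $R$ in (c). In all cases $\dim A=d$, and $I$ has the same radical as $\mathfrak nS$.

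Let $\Delta\subset X=\operatorname{Spec}A$ be the cone defined by the $r\times r$ minors of $Q$.

*Part 1 when $r\le m$ and $r<n$.* We check the two hypotheses of Theorem 2. Since $X\to\operatorname{Spec}R$ is finite and surjective, $d-\dim\Delta$ equals
$$
\begin{aligned}
\text{(a)}\quad&\delta(2t)-\delta(2t-2)=2(n-2t)+1,\\
\text{(b)}\quad&\delta(t)-\delta(t-1)=m+n-2t+1,\\
\text{(c)}\quad&\delta(t)-\delta(t-2)=2(n-t)+3.
\end{aligned}
$$
Each of these is at least $2$.

Next let $f$ be the $r\times r$ minor of $Q$ with row set $\sigma$ and column set $\tau$. We give an equivariant frame $\varphi$ on $V_f$. Subscripts select columns and superscripts select rows.

- (a) Here $f=\det Y_\sigma\det Y_\tau$. Take $\varphi=Y_\tau$.
- (b) Here $f=\det Y^\sigma\det Z_\tau$. Take $\varphi=Z_\tau$.
- (c) Let $w_\sigma$ be the cross product of the $t-1$ columns of $Y_\sigma$, defined by $w_\sigma^{\mathsf T}v=\det[\,Y_\sigma\mid v\,]$ for all $v\in K^t$. It is $\mathrm{SO}_t$-equivariant. Take $\varphi=[\,Y_\tau\mid w_\sigma\,]$. By the Cauchy–Binet formula, $\det\varphi=w_\tau^{\mathsf T}w_\sigma=f$.

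By Lemma 5, $V_f\to X_f$ is a principal $G$-bundle. The sets $X_f$ cover $X\setminus\Delta$, so Theorem 2(1) gives $\operatorname{ara}I\ge d$.

*Part 1 for the remaining sizes.* Let $\nu$ be $\binom n2$, $mn$ or $\binom{n+1}2$, respectively. Then $\nu$ entries of $Q$ generate $R$, so $d\le\nu$.

Enlarge the matrices by adding indeterminates. In (a) and (c), increase $n$ to $r+1$. In (b), where now $m\le t$, increase $(m,n)$ to $(t,\max\{n,t+1\})$. Mark the enlarged objects with primes.

The case already proved and the formulas for $\delta$ give $\operatorname{ara}I'=d'=\nu'$. The ideal $I'$ is generated by $I$ and $\nu'-\nu$ further entries of $Q'$. Hence
$$\nu'=\operatorname{ara}I'\le\operatorname{ara}I+\nu'-\nu,$$
and so $\operatorname{ara}I\ge\nu\ge d$. (This way of deleting generators also appears in [BMS].)

*Part 2.* The hypothesis says exactly that $r<m$. So Theorem 2(2) applies once we know that $\pi^{-1}(\Delta)$ contains no hypersurface, that is, that the $r\times r$ minors of $Q$ have no nonconstant common factor in $S$.

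For each variable of $S$ there is an index $i$ such that the variable occurs only in row $i$ or column $i$ of $Q$. Since $r<m$, some principal $r\times r$ minor avoids the index $i$. This minor is a nonzero polynomial that does not involve the variable. A common factor of all the minors therefore involves no variable, and so is constant. ∎
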